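\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\title[Volume ratio of the Ricci flow]{On the volume ratio of a time slice\\ of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the volume of a single time slice of the Ricci flow with the
pointed Nash entropy, and obtain an inequality of Bishop type with the
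Euclidean constant. It follows that Anderson's regularity and gap theorems
hold for the Ricci flow with no quantitative assumption on the curvature.
A flow is regular wherever one time slice has almost Euclidean volume ratios,
and an ancient solution whose asymptotic volume ratio is close to one is flat.
Such results were previously known under Type I assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g(\tau))$, $\tau\in[0,T]$, $n\ge2$, be a Ricci flow written in
backward time, so that
\[
\partial_\tau g=2\Ric
\]
and $g(0)$ is the latest metric. We call the flow \emph{ancient} if it is
defined for all $\tau\in[0,\infty)$. Throughout, $M$ is connected, each
$g(\tau)$ is complete, and the curvature is bounded on compact time intervals.
The last two conditions are automatic when $M$ is closed, and the curvature
bound enters none of the constants in our theorems. The distance $d$, the
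balls $B(p,r)$ and their volumes always refer to $g(0)$. We write
\[
\nu_p(r):=\frac{\Vol B(p,r)}{\omega_nr^n},\qquad
\nu(g(0)):=\liminf_{r\to\infty}\nu_p(r)
\]
for the \emph{volume ratio} and the \emph{asymptotic volume ratio}, where
$\omega_n$ is the volume of the Euclidean unit ball.

For Ricci-flat manifolds, Bishop's inequality says that $\nu_p(r)\le1$.
Anderson's theorem (\cite{An}) says that a ratio close to one forces a
curvature bound near $p$, and that $M$ is Euclidean if the asymptotic ratio
is close to one.

For the Ricci flow, the corresponding theorems are stated in terms of
quantities which involve the past of the flow, such as Perelman's reduced
volume (\cite{P}, \cite{Yo1}) and the pointed entropies (\cite{HN},
\cite{Ba1}). Upper bounds for $\nu_p(r)$ were obtained by Zhang (\cite{Zh}),
Chen and Wang (\cite{CW}), and Bamler (\cite[Theorem 8.1]{Ba1}). They contain
non-sharp constants, and so they cannot detect that a ratio is close to one.
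This leaves the following question.

\begin{quotation}
\emph{Is a Ricci flow regular wherever one of its time slices has almost
Euclidean volume?}
\end{quotation}

Wang and Wang (\cite{WW}) proved results of this kind for gradient shrinking
solitons. Recently, Wang and Zhang (\cite{WZ}) extended them to metric
solitons, and deduced a regularity theorem and a gap theorem for flows
satisfying a Type I assumption. We answer the question in general.

\begin{thm}\label{reg}
There is $\eps_n>0$ with the following property. Let $(M^n,g(\tau))$,
$\tau\in[0,r^2]$, be a Ricci flow and let $p\in M$. If
\[
\nu_p(\varrho)\ge1-\eps_n\quad\text{for all }\varrho\in[\eps_nr,r],
\]
then $|\Rm|\le(\eps_nr)^{-2}$ on $B(p,\eps_nr)\times[0,(\eps_nr)^2]$.
\end{thm}

The hypothesis concerns one point, one time and a bounded range of scales.
For ancient solutions we obtain the following statement, in which $\cN_p$ is
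the pointed Nash entropy recalled in Section 2.

\begin{thm}\label{gap}
Let $(M^n,g(\tau))$ be an ancient solution. Then for any $p\in M$,
\begin{equation}\label{avr}
\nu(g(0))\le\lim_{\tau\to\infty}e^{\cN_p(\tau)}\le1.
\end{equation}
If $\nu(g(0))>1-\eps_n$, then the flow is the static Euclidean space.
\end{thm}

A time slice has no useful lower Ricci bound, so $\nu_p(r)$ need not be
monotone. Nor can its distances be compared with those at earlier times.
We therefore work with the \emph{Gaussian volume ratio}
\[
G_p(\sigma):=\int_M(4\pi\sigma)^{-n/2}
\exp\Bigl(-\frac{d(p,\cdot)^2}{4\sigma}\Bigr)d\mu_0 ,
\]
where $d\mu_\tau$ is the volume element of $g(\tau)$. Both theorems follow
from a sharp comparison for this quantity.

\begin{thm}\label{bishop}
Let $(M^n,g(\tau))$, $\tau\in[0,T]$, be a Ricci flow whose scalar curvature
satisfies $R\ge R_0$ for some $R_0\in\R$. Then for $p\in M$ and
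$0<\sigma<T$,
\begin{equation}\label{eq:bishop}
\log G_p(\sigma)\le\int_0^1\cN_p(\sigma s^2)\,ds-\frac{R_0\sigma}{3}.
\end{equation}
In particular, every ancient solution satisfies $G_p(\sigma)\le1$ for all
$p$ and $\sigma$. Equality holds for some $p$ and $\sigma$ only on the static
Euclidean space.
\end{thm}

Yokota's paper \cite{Yo2} identifies the limit of
the reduced volume with that of the local quantity of Ecker, Knopf, Ni and
Topping (\cite{EKNT}). The method is to write the total drop of a monotone
quantity as an integral over time and scale, and to exchange the order of
integration until the other quantity appears. The static model for that result,
and for \eqref{avr}, is the identity $\lim_{\sigma\to\infty}G_p(\sigma)=\nu(g)$ for $\Ric\ge0$.

Our proof also exchanges the order of integration, to compare a kinetic energy and the
entropy. They are defined on a two-parameter family of measures, indexed by
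the time $\tau$ and by the scale $u$ to which a given measure is contracted
towards $p$. Integrating first in time gives the total drop of the energy.
Integrating first along a suitable family of parabolas in the
$(u,\tau)$-plane gives differences of the entropy.

Several ingredients come from optimal transport. The monotonicity that we use
combines Perelman's formula for $\mathcal F$ (\cite[\S1]{P}) with the
contraction theorem of McCann and Topping (\cite{MT}), and is close to the
computations of Topping (\cite{To}) and Lott (\cite{Lo}). Deforming a curve of
measures by a heat flow whose speed varies along the curve is a device of
Daneri and Savar\'e (\cite{DS}). The static counterpart of our argument is the
dimensional evolution variational inequality of Erbar, Kuwada and Sturm
(\cite{EKS}). Unlike the $\mathcal L$-geodesics of \cite{P}, \cite{To} and
\cite{Lo}, our curves are not monotone in time: they go into the past and come
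back. This is how the sharp constant is reached without a sign on the Ricci
tensor.

Section 2 collects the definitions and the known results that we need.
Section 3 states the main theorem, which contains Theorem \ref{bishop}.
All three theorems above are proved in Section 4.

\section{Definitions}

We begin with the conjugate heat operator
\[
\cH:=\partial_\tau-\Delta+R .
\]
For $q\in M$, let $K_q(\cdot,\tau)$ be the minimal positive solution of
$\cH K_q=0$ which tends to $\delta_q$ as $\tau\to0+$. It is a probability
density with respect to $d\mu_\tau$. For a probability density $\rho$ at time
$\tau$, put
\[
S(\rho):=-\int_M\rho\log\rho\,d\mu_\tau .
\]

\begin{defi}[\cite{HN}]
The \emph{pointed Nash entropy} based at $(p,0)$ is
\[
\cN_p(\tau):=S\bigl(K_p(\cdot,\tau)\bigr)-\frac n2\log(4\pi e\tau).
\]
\end{defi}

The function $\cN_p$ is non-increasing and tends to $0$ as $\tau\to0+$.
If $\cN_p(\tau_1)=0$, then the flow is the static Euclidean space on
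$[0,\tau_1]$ (see \cite{P}, \cite{HN}, \cite{CMZ}).

We set $R_{\min}(\tau):=\inf_MR(\cdot,\tau)$. The maximum principle gives
\begin{equation}\label{rmin}
R_{\min}(\tau)\ge-\frac{n}{2(T-\tau)},
\end{equation}
so that $R\ge0$ on ancient solutions. By Shi's estimates, all derivatives of
the curvature are bounded on $M\times[0,T']$ for each $T'<T$. In particular,
$R_{\min}$ is continuous on $[0,T)$.

The following theorem is proved in \cite[Theorem 10.2]{Ba1} for closed
manifolds. For the extension of that theory to complete flows with bounded
curvature, see the appendix of \cite{Ba2}, and also \cite{CMZ}.

\begin{thm}[Bamler]\label{bamler}
There is $\eta=\eta(n)>0$ such that if $r^2\le T$ and $\cN_p(r^2)\ge-\eta$,
then $|\Rm|\le(\eta r)^{-2}$ on $B(p,\eta r)\times[0,(\eta r)^2]$.
\end{thm}

Next we extend $\cH$ to $1$-forms, which we identify with vector fields by
means of $g(\tau)$. Put
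\[
\nabla_\tau m:=\partial_\tau m-\Ric(m),\qquad
\cH m:=\nabla_\tau m-\Delta m+Rm ,
\]
where $\Delta$ is the rough Laplacian. Then
$\partial_\tau|m|^2=2\langle m,\nabla_\tau m\rangle$. For $v\in T_qM$, let
$m_{q,v}$ be the fundamental solution of $\cH m=0$ with initial value
$v\,\delta_q$. Kato's inequality and the maximum principle give
\begin{equation}\label{kato}
|m_{q,v}|\le|v|\,K_q .
\end{equation}

\begin{prop}\label{divm}
We have $\dv m_{q,v}=-\partial_vK_q$, where $\partial_v$ differentiates the
base point $q$.
\end{prop}

\begin{proof}
Let $\varphi$ be the bounded solution of $\partial_\tau\varphi+\Delta\varphi=0$
on $[0,\tau_1]$ with $\varphi(\cdot,\tau_1)\in C_c^\infty(M)$. Since
$\Delta d\varphi=d\Delta\varphi+\Ric(d\varphi)$, the bounded form $d\varphi$
satisfies $\nabla_\tau d\varphi+\Delta d\varphi=0$. Hence
$\int\langle d\varphi,m_{q,v}\rangle d\mu_\tau$ does not depend on $\tau$.
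Comparing $\tau=\tau_1$ with $\tau\to0+$, we get
\[
-\int_M\varphi\,\dv m_{q,v}\,d\mu_{\tau_1}
=\partial_v\varphi(q,0)=\int_M\varphi\,\partial_vK_q\,d\mu_{\tau_1}.\qedhere
\]
\end{proof}

We close this section with the qualitative estimates which justify our
integrations by parts when $M$ is non-compact. Let $q$ range over a compact
set, let $\tau\in[\delta,T']$ with $0<\delta<T'<T$, and write $r=d(p,\cdot)$.
Then there is a constant $C$ such that
\begin{equation}\label{gauss}
C^{-1}e^{-Cr^2}\le K_q\le Ce^{-r^2/C},\qquad|\nabla\log K_q|\le C(1+r^2).
\end{equation}
See \cite[Chapter 26]{V3} and \cite[Theorem 10]{EKNT}. By \eqref{kato} and
local parabolic estimates, each derivative of $K_q$, and of $m_{q,v}$ with
$|v|\le1$, also has a Gaussian upper bound. Moreover, the volume growth is at
most exponential, and there are cut-off functions $\chi_j\uparrow1$ with
$|\nabla\chi_j|+|\Delta\chi_j|\le C$ on $M\times[0,T']$.

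\section{Main result}

The Gaussian volume ratio is an average of the volume ratios of balls.

\begin{prop}\label{layer}
Let
\[
\kappa_\sigma(\varrho):=(4\pi\sigma)^{-n/2}\,
\frac{\omega_n\varrho^{n+1}}{2\sigma}\,e^{-\varrho^2/4\sigma}.
\]
Then $\kappa_\sigma$ is a probability density on $(0,\infty)$, it satisfies
$\kappa_\sigma(\varrho)=\sigma^{-1/2}\kappa_1(\varrho/\sqrt\sigma)$, and
\[
G_p(\sigma)=\int_0^\infty\nu_p(\varrho)\,\kappa_\sigma(\varrho)\,d\varrho .
\]
\end{prop}

\begin{proof}
Write $e^{-d^2/4\sigma}=\int_d^\infty\frac{\varrho}{2\sigma}
e^{-\varrho^2/4\sigma}d\varrho$ and apply Fubini's theorem. The case $M=\R^n$
shows that $\int\kappa_\sigma=1$.
\end{proof}

Before stating the general result, we record the senses in which
\eqref{eq:bishop} is sharp.

\begin{ex}
On $\R^n$, both sides of \eqref{eq:bishop} vanish for $R_0=0$.

As $\sigma\to0+$, the expansion of the volume element in normal coordinates
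gives $\log G_p(\sigma)=-\frac13R(p,0)\sigma+O(\sigma^2)$. Thus short pieces
of the flows of the sphere and of hyperbolic space show that the coefficient
$\frac13$ cannot be changed.

On a static Ricci-flat manifold, $\lim_{\tau\to\infty}e^{\cN_p(\tau)}=\nu(g)$
by Ni's theorem (\cite{Ni}). So the first inequality in \eqref{avr} is then an
equality.
\end{ex}

Our main theorem bounds the entropy of an arbitrary measure on the time slice
in terms of its second moment.

\begin{thm}\label{main}
Let $(M^n,g(\tau))$, $\tau\in[0,T]$, be a Ricci flow, $p\in M$ and
$0<\sigma<T$. Let $h$ be a bounded, compactly supported probability density
with respect to $d\mu_0$, and put $W:=\int_Md(p,\cdot)^2h\,d\mu_0$. Then
\begin{equation}\label{eq:main}
\begin{split}
S(h)-\frac{W}{4\sigma}\le{}&\frac n2\log(4\pi\sigma)
+\int_0^1\cN_p(\sigma s^2)\,ds\\
&-\sigma\int_0^1u^2R_{\min}\bigl(\sigma(1-u^2)\bigr)\,du .
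\end{split}
\end{equation}
\end{thm}

If $h$ is proportional to $e^{-d(p,\cdot)^2/4\sigma}$ on a ball $B=B(p,L)$ and
vanishes elsewhere, then the left-hand side of \eqref{eq:main} equals
$\log\int_Be^{-d(p,\cdot)^2/4\sigma}d\mu_0$. Letting $L\to\infty$, we obtain
\begin{equation}\label{eq:G}
\log G_p(\sigma)\le\int_0^1\cN_p(\sigma s^2)\,ds
-\sigma\int_0^1u^2R_{\min}\bigl(\sigma(1-u^2)\bigr)\,du ,
\end{equation}
which contains \eqref{eq:bishop}.

\section{Proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T'\in(\sigma,T)$ and $0<\delta<T'-\sigma$. We work on the interval
$[\delta,T']$ and let $\delta\to0+$ at the end.

\smallskip
\emph{Step 1: a two-parameter family of measures.}
For $y$ outside the cut locus of $p$, let $\gamma_y:[0,1]\to M$ be the minimal
$g(0)$-geodesic from $p$ to $y$. For $u\in[0,1]$, define
\[
\rho:=\int_MK_{\gamma_y(u)}\,h(y)\,d\mu_0(y),\qquad
m:=\int_Mm_{\gamma_y(u),\,\gamma_y'(u)}\,h(y)\,d\mu_0(y).
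\]
Then $\rho$ is a positive probability density at each time $\tau>0$, and
$\rho=K_p$ when $u=0$. By Proposition \ref{divm},
\[
\cH\rho=0,\qquad\cH m=0,\qquad\partial_u\rho+\dv m=0 .
\]
Since $|\gamma_y'|=d(p,y)$, \eqref{kato} and the Cauchy--Schwarz inequality
give $|m|\le C\rho$ and
\begin{equation}\label{AW}
A(u,\tau):=\int_M\frac{|m|^2}{\rho}\,d\mu_\tau\le W .
\end{equation}

Let $S(u,\tau)$ be the entropy of $\rho$. The bounds \eqref{gauss} pass to
$\rho$. Hence $S$ is of class $C^1$ on $[0,1]\times[\delta,T']$, and
integration by parts gives
\begin{equation}\label{dS}
S_u=-\int_M\langle m,\nabla\log\rho\rangle\,d\mu_\tau,\qquad
S_\tau=\int_M\bigl(|\nabla\log\rho|^2+R\bigr)\rho\,d\mu_\tau .
\end{equation}

For a constant $a\in\R$, define the $1$-form $Y$ by $\rho Y:=m-a\,d\rho$, and
set
\[
Q(u,\tau,a):=\int_M\bigl(|Y|^2+a^2R\bigr)\rho\,d\mu_\tau .
\]
By \eqref{dS},
\begin{equation}\label{Q}
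Q=A+2aS_u+a^2S_\tau,\qquad Q\ge a^2R_{\min}(\tau).
\end{equation}

\smallskip
\emph{Step 2: monotonicity.}
Fix $u$. We claim that $Q$ is absolutely continuous in $\tau$, and that for
almost every $\tau$ and all $a$,
\begin{equation}\label{riccati}
\partial_\tau Q\le-\frac2n\,(S_u+aS_\tau)^2 .
\end{equation}

Commuting $d$ with $\Delta$ and using $2\dv\Ric=dR$, we find
\[
\cH(d\rho)=-2\Ric(d\rho)-\rho\,dR=-2\dv(\rho\,\Ric).
\]
Hence $\cH(\rho Y)=2a\dv(\rho\,\Ric)$. As $\cH\rho=0$, it follows that
\begin{align*}
\cH\bigl(\rho|Y|^2\bigr)
&=2\langle Y,\cH(\rho Y)\rangle-2\rho|\nabla Y|^2\\
&=-2\rho|\nabla Y|^2-4a\rho\langle\Ric,\nabla Y\rangle
+4a\dv\bigl(\rho\,\Ric(Y)\bigr).
\end{align*}
The evolution equation $\partial_\tau R=-\Delta R-2|\Ric|^2$ gives
\[
\cH(\rho R)=\rho(\partial_\tau R-\Delta R)-2\langle dR,d\rho\rangle
=-2\rho|\Ric|^2-2\dv(\rho\,dR).
\]
Adding $a^2$ times the second identity to the first, we arrive at
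\begin{equation}\label{local}
\begin{split}
\cH\bigl[(|Y|^2+a^2R)\rho\bigr]={}&-2\rho\,|\nabla Y+a\Ric|^2\\
&+\dv\bigl(4a\rho\,\Ric(Y)-2a^2\rho\,dR\bigr).
\end{split}
\end{equation}

Multiply \eqref{local} by $\chi_j$, integrate, and use
$\partial_\tau d\mu_\tau=R\,d\mu_\tau$. Since $|Y|\le C(1+r^2)$ and $\rho$ has
Gaussian decay, the terms containing derivatives of $\chi_j$ tend to zero as
$j\to\infty$. Monotone convergence then gives
\[
Q(u,\tau_2,a)-Q(u,\tau_1,a)
=-2\int_{\tau_1}^{\tau_2}\!\!\int_M|\nabla Y+a\Ric|^2\rho\,d\mu_\tau\,d\tau .
\]
Thus $Q$ is absolutely continuous in $\tau$ for each $a$, and so are its
coefficients $A$, $S_u$ and $S_\tau$.

At each $\tau$ where the inner integral is finite, it is at least
\begin{align*}
\frac1n\Bigl(\int_M(\dv Y+aR)\rho\,d\mu_\tau\Bigr)^2
&=\frac1n\Bigl(\int_M\bigl(aR\rho-\langle Y,d\rho\rangle\bigr)d\mu_\tau\Bigr)^2\\
&=\frac1n\,(S_u+aS_\tau)^2 ,
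\end{align*}
by the Cauchy--Schwarz inequality and \eqref{dS}. This proves \eqref{riccati}
for almost every $\tau$ and all rational $a$. Both sides are polynomials in
$a$, so the claim follows.

\smallskip
\emph{Step 3: the choice of curves.}
For $(u,s)\in[0,1]^2$, put
\[
w:=u+s(1-u),\qquad\theta(u,s):=\sigma(w^2-u^2)\in[0,\sigma].
\]
Since $(1-u)(1-s)=1-w$, we have
\[
\theta_s=2\sigma w(1-u),\quad
\theta_u=2\sigma\bigl((1-s)w-u\bigr),\quad
\theta_{us}=2\sigma(1-2w).
\]
The boundary values are
\[
\theta(u,0)=0,\quad\theta(u,1)=\sigma(1-u^2),\quad
\theta(0,s)=\sigma s^2,\quad\theta(1,s)=0 .
\]
We evaluate $Q$ along the curves $u\mapsto(u,\delta+\theta(u,s))$, taking for
$a$ their slope:
\[
E(u,s):=Q(u,\delta+\theta,\theta_u),\qquad
D(u,s):=\frac{\partial}{\partial u}\bigl[S(u,\delta+\theta(u,s))\bigr].
\]
Note that $D=S_u+\theta_uS_\tau$, and that $\partial_aQ=2D$ at these points by
\eqref{Q}.

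For $0<u<1$ we have $\theta_s>0$. Hence $E$ is absolutely continuous in $s$,
and \eqref{riccati} gives, for almost every $s$,
\[
\partial_sE\le-\frac2n\theta_sD^2+2\theta_{us}D .
\]
Let $b:=(1-s)/w$. The inequality $(D-nb)^2\ge0$ reads
$-\frac2nD^2\le-4bD+2nb^2$. Moreover $b\theta_s=2\sigma(1-w)$, and so
\[
2\theta_{us}-4b\theta_s=4\sigma(1-2w)-8\sigma(1-w)=-4\sigma .
\]
The curves were chosen to make this coefficient constant. We conclude that
\begin{equation}\label{key}
\partial_sE\le-4\sigma D+4n\sigma\,\frac{(1-s)(1-w)}{w}.
\end{equation}

\smallskip
\emph{Step 4: the two orders of integration.}
We integrate \eqref{key} over the unit square. On the left we integrate first
in $s$. By \eqref{AW} and \eqref{Q},
\begin{align*}
E(u,0)&=A(u,\delta)\le W,\\
E(u,1)&\ge4\sigma^2u^2R_{\min}\bigl(\delta+\sigma(1-u^2)\bigr).
\end{align*}
On the right we integrate first in $u$. This is allowed because $D$ is
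continuous and the last term of \eqref{key} is non-negative. We have
\[
\int_0^1D\,du=S(1,\delta)-S(0,\delta+\sigma s^2),
\]
and, substituting $dw=(1-s)\,du$,
\[
\int_0^1\!\!\int_0^1\frac{(1-s)(1-w)}{w}\,du\,ds
=\int_0^1(s-1-\log s)\,ds=\frac12 .
\]
After division by $4\sigma$, the result is
\begin{equation}\label{withdelta}
\begin{split}
S(1,\delta)-\frac W{4\sigma}\le{}&\int_0^1S(0,\delta+\sigma s^2)\,ds+\frac n2\\
&-\sigma\int_0^1u^2R_{\min}\bigl(\delta+\sigma(1-u^2)\bigr)\,du .
\end{split}
\end{equation}

\smallskip
\emph{Step 5: the limit $\delta\to0+$.}
Recall that $S(0,\tau)=\frac n2\log(4\pi e\tau)+\cN_p(\tau)$ and that $\cN_p$
is non-increasing. Since $\int_0^1\log s\,ds=-1$, we get
\[
\limsup_{\delta\to0+}\int_0^1S(0,\delta+\sigma s^2)\,ds+\frac n2
\le\frac n2\log(4\pi\sigma)+\int_0^1\cN_p(\sigma s^2)\,ds .
\]

It remains to compare $S(1,\delta)$ with $S(h)$. Choose $C$ with $R\ge-C$. The
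function $k:=\int_MK_y(\cdot,\delta)\,d\mu_0(y)$ satisfies $k\le e^{C\delta}$
by the maximum principle. At $u=1$ and $\tau=\delta$, Jensen's inequality for
$x\log x$ gives
\[
\rho\log\frac\rho k\le\int_MK_y(\cdot,\delta)\,h(y)\log h(y)\,d\mu_0(y).
\]
Integration against $d\mu_\delta$ yields $S(1,\delta)\ge S(h)-C\delta$.
Letting $\delta\to0+$ in \eqref{withdelta} now proves \eqref{eq:main}.
\end{proof}

We turn to the theorems stated in the introduction. Inequality
\eqref{eq:bishop} has already been deduced in \eqref{eq:G}.

\begin{proof}[Proof of Theorem \ref{reg}]
By scaling we may take $r=1$. By \eqref{rmin}, $R\ge-n$ on
$M\times[0,\frac12]$. Let $\eta$ be the constant of Theorem \ref{bamler}. Fix
$\sigma=\sigma(n)<\frac12$ so small that
\[
\frac{n\sigma}3\le\frac\eta8,\qquad
\int_0^1\kappa_\sigma\,d\varrho>e^{-\eta/8}.
\]
Then fix $\eps_n>0$ so small that
\[
\int_{\eps_n}^1\kappa_\sigma\,d\varrho\ge e^{-\eta/8},\qquad
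1-\eps_n\ge e^{-\eta/4},\qquad\eps_n\le\frac{\eta\sqrt\sigma}2 .
\]

By the hypothesis and Proposition \ref{layer},
$\log G_p(\sigma)\ge-3\eta/8$. Since $\cN_p$ is non-positive and
non-increasing, \eqref{eq:bishop} with $R_0=-n$ gives
\[
\frac12\cN_p\Bigl(\frac\sigma4\Bigr)\ge\int_0^1\cN_p(\sigma s^2)\,ds
\ge\log G_p(\sigma)-\frac{n\sigma}3\ge-\frac\eta2 .
\]
Theorem \ref{bamler}, applied at the scale $\sqrt\sigma/2$, finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Proposition \ref{layer} and Fatou's lemma give
$\nu(g(0))\le\liminf_{\sigma\to\infty}G_p(\sigma)$. On an ancient solution,
\eqref{eq:bishop} holds with $R_0=0$ for all $\sigma$. By monotone
convergence, its right-hand side tends to $\lim_{\tau\to\infty}\cN_p(\tau)$.
This proves \eqref{avr}.

If $\nu(g(0))>1-\eps_n$, then $\cN_p(\tau)\ge-\eta$ for every $\tau$. Letting
$r\to\infty$ in Theorem \ref{bamler}, we see that the flow is flat, and hence
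static. A complete flat manifold with Euclidean volume growth is $\R^n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{bishop}]
On an ancient solution $R\ge0$ and $\cN_p\le0$, so $G_p(\sigma)\le1$. If
equality holds, then $\cN_p$ vanishes on $(0,\sigma)$, and $g(0)$ is
Euclidean. Theorem \ref{gap} then shows that the whole flow is the static
Euclidean space.
\end{proof}

As an application, singularities can be detected by volumes alone.

\begin{cor}
Let $g(t)$, $t\in[0,t_*)$, be a Ricci flow in forward time on a closed
manifold, with $t_*<\infty$. Suppose that there are $r\in(0,\sqrt{t_*})$ and
$t_i\uparrow t_*$ such that every ball of $g(t_i)$ with radius in
$[\eps_nr,r]$ has volume ratio at least $1-\eps_n$. Then the flow extends
smoothly past $t_*$.
\end{cor}

\begin{proof}
By Theorem \ref{reg}, $|\Rm|\le(\eps_nr)^{-2}$ at time $t_i$ for all large
$i$. The existence time of the flow starting at $g(t_i)$ is therefore bounded
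below independently of $i$.
\end{proof}

We end with three remarks.

\begin{rem}
\begin{enumerate}
\item Combining \eqref{rmin} with \eqref{eq:G} shows that every Ricci flow on
$[0,T]$ satisfies $G_p(\sigma)\le e^{n/2}$ for all $\sigma<T$. Indeed,
$T-\sigma(1-u^2)\ge\sigma u^2$.

\item The proof of Theorem \ref{reg} uses the hypothesis only through one
number. It shows that $\log G_p(\sigma)+R_0\sigma/3\ge-\eta/2$ at a single
scale $\sigma$ implies a curvature bound at the scale $\eta\sqrt\sigma/2$.

\item Our comparison is sharp for Gaussian averages, but not for individual
balls. On an ancient solution, taking $\sigma=r^2/2n$ and using Stirling's
formula gives
\[
\Vol B(p,r)\le(2\pi e/n)^{n/2}r^n\le2\sqrt n\,\omega_nr^n .
\]
We do not know whether $\nu_p(r)\le1$ holds for every $r$ on every ancient
solution.
\end{enumerate}
\end{rem}

\end{document}
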